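\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Periodic points on manifolds of Wehler type]
{On periodic points of birational automorphisms of Calabi--Yau manifolds of Wehler type}
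\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a very general hypersurface of multidegree $(2,\dots,2)$ in $(\PP^1)^{n+1}$, with $n\ge 3$.
We prove that every birational automorphism $f$ of $X$ has Zariski dense periodic points, and that the simple periodic points are Zariski dense exactly when $f$ has no nonconstant invariant rational function.
No condition on the dynamical degrees is needed. This matters already for $n=3$, where no birational automorphism of $X$ is cohomologically hyperbolic.

For $n=3$ we also prove density of periodic points for all general hypersurfaces over $\Q$ in a suitable congruence class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varieties are defined over $\C$ unless another field is specified.
Let $f$ be a birational automorphism of a smooth projective variety $X$ of dimension $n$.
A point $x$ is {\it periodic} if, for some $m>0$, the map $f^m$ is a local isomorphism at $x$ and fixes $x$.
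It is {\it simple} if $m$ can be chosen so that $1$ is not an eigenvalue of $d_xf^m$.
Write $\Per(f)$ for the set of periodic points.
Whether $\Per(f)$ is Zariski dense depends only on the birational conjugacy class of $f$, and deciding this is one of the basic problems of algebraic dynamics.

Fakhruddin \cite[Theorem 5.1]{Fak} proved density for endomorphisms such that $f^*D-D$ is ample for some divisor $D$.
Xie \cite{Xie15} treated birational maps of surfaces.
The most general result is stated in terms of the dynamical degrees $d_0(f),\dots,d_n(f)$. One calls $f$ {\it cohomologically hyperbolic} if one of them is strictly larger than all the others.

\begin{theorem}[Xie \cite{Xie24}]\label{thm-xie}
If $f$ is cohomologically hyperbolic, then $\Per(f)$ is Zariski dense.
\end{theorem}

We refer to \cite{Li} and \cite{LZ} for recent work on the number and the distribution of periodic points.
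Without hyperbolicity, density may fail: consider the product of any map with a non-torsion translation of an elliptic curve.
The open case of most interest is that of {\it primitive} maps, which preserve no nontrivial rational fibration.
To our knowledge, density has not been established for any primitive birational map that is not cohomologically hyperbolic, apart from maps coming from algebraic groups.

The standard source of such maps is the family of Cantat and Oguiso \cite{CO}.
A Calabi--Yau manifold {\it of Wehler type} is a general hypersurface $X\subset(\PP^1)^{n+1}$ of multidegree $(2,\dots,2)$, with $n\ge 3$.
Its $n+1$ projections to $(\PP^1)^n$ have degree two, and $\Bir(X)$ is the free product of the groups generated by the covering involutions $\iota_0,\dots,\iota_n$ (see Theorem \ref{thm-co}).
Oguiso \cite[Theorem 1.9]{Ogu} showed that $\Bir(X)$ contains primitive elements for every $n$.
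We call $X$ {\it very general} if the coefficients of its equation are algebraically independent over $\Q$.
Our main result solves the density problem for these manifolds.

\begin{theorem}\label{main-dense}
Let $X$ be a very general Calabi--Yau manifold of Wehler type, of any dimension $n\ge 3$.
Then $\Per(f)$ is Zariski dense for every $f\in\Bir(X)$.
\end{theorem}

We say that $f$ has {\it full support} if it is not conjugate into the subgroup generated by a proper subset of $\{\iota_0,\dots,\iota_n\}$.
This property can be read from divisors, and also from periodic points.

\begin{theorem}\label{main-simple}
Let $X$ be as in Theorem \ref{main-dense}. For $f\in\Bir(X)$, the following four conditions are equivalent.
\begin{itemize}
\item[(1)] $f$ has full support.
\item[(2)] No positive power of $f$ fixes the class of a nonzero effective divisor.
\item[(3)] $f$ has no nonconstant invariant rational function.
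\item[(4)] The simple periodic points of $f$ are Zariski dense.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item When $n=3$, Theorem \ref{thm-xie} applies to no element of $\Bir(X)$.
Indeed, $d_1(f)$ is the spectral radius of $f^*$ on $\Pic(X)$, and $f^*$ preserves a nondegenerate quadratic form. So $d_1(f)=d_1(f^{-1})=d_2(f)$.
In every odd dimension, the element $\iota_0h\iota_0h^{-1}$ with $h=\iota_1\cdots\iota_n$ has full support and is conjugate to its inverse. It satisfies $d_k=d_{n-k}$ for all $k$, so it is not cohomologically hyperbolic either.
\item Every element is conjugate to a cyclically reduced word in the $\iota_i$. For such a word, our periodic points have the stronger property that $f$ itself is a local isomorphism along their whole orbit.
\end{enumerate}
\end{remark}

For threefolds, transcendental coefficients are not needed.

\begin{theorem}\label{main-arith}
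For every sufficiently large prime $p$ there is a polynomial $Q_1\in\Z[x_0,\dots,x_3]$ with the following property.
If a Calabi--Yau threefold $X$ of Wehler type has an integral equation congruent to $Q_1$ modulo $p^2$, then $\Per(f)$ is Zariski dense for every $f\in\Bir(X)$.
\end{theorem}

For the proofs, we degenerate $X$ to a union of two affine quadrics, each containing many lines parallel to the coordinate axes.
A limit of orbits can slide along these lines for as long as we like, and can then jump to the other quadric.
Sliding only permutes coordinates, whatever the word $f$ is.
The problem thus reduces to finding closed walks for finitely many explicit correspondences, which may be composed in any order.
We find such walks in Section \ref{sec-walks}, and they lift to periodic orbits by Hensel's lemma.
The lifts are too numerous to lie in a subvariety of codimension two, and $f$ has no invariant divisor.

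Continuing orbits from a limit in which a map degenerates to a relation is the anti-integrable method of Aubry and Abramovici \cite{AA}.
Lifting periodic points from a special fibre is also the method of \cite{Fak} and \cite{Xie15}.

\section{Preliminaries}

Put $I=\{0,\dots,n\}$.
Let $Q$ be a polynomial of degree at most two in each of $x_0,\dots,x_n$, and let $X_Q\subset(\PP^1)^{n+1}$ be the corresponding hypersurface.
Write $Q=A_ix_i^2+B_ix_i+C_i$, where $A_i,B_i,C_i$ do not involve $x_i$.
The involution $\iota_i$ replaces $x_i$ by $-x_i-B_i/A_i$ and keeps the other coordinates.
It is a local isomorphism at the affine points where $A_i\ne0$.
Let $h_i$ be the pullback of $\OO(1)$ from the $i$-th factor, and put $H=\sum h_i$.

\begin{theorem}[Cantat--Oguiso \cite{CO}]\label{thm-co}
Let $n\ge3$. For $Q$ in a dense Zariski open set, $X=X_Q$ is smooth, the projections $X\to(\PP^1)^n$ contract no divisor, and $\Bir(X)$ is the free product
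$W=\langle\iota_0\rangle*\cdots*\langle\iota_n\rangle$.
The elements of $W$ are isomorphisms in codimension one. They act on $\Pic(X)=\bigoplus\Z h_i$ by
\begin{equation}\label{eq-action}
\iota_i^*h_i=-h_i+2\sum_{j\ne i}h_j,\qquad \iota_i^*h_j=h_j\quad(j\ne i),
\end{equation}
and this action preserves a nondegenerate quadratic form.
\end{theorem}

The words ``of Wehler type'' always include these properties (cf.~\cite[Definition 1.8]{Ogu}).

A cyclically reduced conjugate of $f\in W$ is unique up to cyclic permutation.
We call its set of letters the {\it support} of $f$.
Thus $f$ has full support if and only if its support is $I$, and then all its positive powers have full support.
The next lemma is Tits' classical argument, in the case of the universal Coxeter group.

\begin{lemma}\label{lem-class}
Let $n\ge2$, and let $W$ act on $\Lambda=\bigoplus\Z h_i$ by \eqref{eq-action}.
Suppose that every $W$-translate of $D\in\Lambda$ has positive sum of coefficients.
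Then no element of full support fixes $D$.
\end{lemma}
\begin{proof}
Write $D=\sum m_ih_i$.
The involution $\iota_i$ replaces $m_i$ by $-m_i$ and every other $m_j$ by $m_j+2m_i$. So it adds $(2n-2)m_i$ to the sum.
After replacing $D$ by a translate with minimal sum, we have $m_i\ge0$ for all $i$.

Apply a reduced word to $D$, one letter at a time.
Nothing changes until a letter $j$ with $m_j>0$ occurs.
Just after that, the coefficients satisfy
\[
(*_j)\qquad m_j<0,\qquad m_j+m_l>0\ \text{ for all } l\ne j.
\]
For $l\neq j$, the involution $\iota_l$ turns $(*_j)$ into $(*_l)$.
Hence the resulting class has a negative coefficient.
So the stabilizer of $D$ is generated by the $\iota_j$ with $m_j=0$, and these form a proper subset of the generators.
\end{proof}

On $X$, the sum of the coefficients of $D$ is a fixed positive multiple of $D\cdot H^{n-1}$.
The lemma therefore applies to every nonzero effective divisor.

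\begin{lemma}\label{lem-small}
Let $X$ be of Wehler type. If the support of $f\in\Bir(X)$ has at most three elements, then $\Per(f)$ is Zariski dense.
\end{lemma}
\begin{proof}
We may assume that $f$ is cyclically reduced and of infinite order.
Choose a three-element set $J\subset I$ containing its support.
A general fibre $S$ of $X\to(\PP^1)^{I\setminus J}$ is a smooth K3 surface of multidegree $(2,2,2)$.
Since the projections of $X$ contract no divisor, $S$ contains no contracted line.
So the $\iota_j$ with $j\in J$ are local isomorphisms along $S$, and they act on the classes $h_j|_S$ by \eqref{eq-action}.
It suffices to prove density in $S$.

Suppose that the support is $J$.
If $f|_S$ had zero entropy, then some power $f^r$ would act unipotently on the span of the $h_j|_S$, by Kronecker's theorem.
The leading coefficient of the polynomial $m\mapsto(f^{rm})^*(H|_S)$ would be a nonzero rational nef class fixed by $f^r$. This contradicts Lemma \ref{lem-class}.
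So $f|_S$ has positive entropy.
An automorphism of positive entropy of a projective K3 surface has Zariski dense periodic points (\cite[Theorem 1.1]{Xie15}, \cite[Corollary 5.5]{Meng}).

Suppose that the support has two elements.
The third coordinate defines a genus one fibration on $S$, and $f$ acts by translation by a section $\sigma$ of the Jacobian K3 surface.
If $\sigma$ is torsion, we are done.
Otherwise the intersection number of $m\sigma$ with the zero section tends to infinity, by the formula for the height pairing \cite[Theorem 8.6]{Shi}.
Over each point of the base, the local intersection number is bounded in $m$, because multiplication by a nonzero integer is \'etale on the N\'eron model.
Hence $\sigma$ is torsion on infinitely many smooth fibres. These fibres consist of periodic points.
\end{proof}

From now on we fix a cyclically reduced word of full support,
\[
f=\iota_{i_L}\circ\cdots\circ\iota_{i_1},
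\]
and extend $(i_k)$ to an $L$-periodic sequence indexed by $\Z$. Note that $i_k\ne i_{k+1}$ for all $k$.

\begin{definition}\label{def-polygon}
Let $T$ be a positive multiple of $L$.
A {\it polygon} of length $T$ is a sequence $(v_k)_{k\in\Z/T}$ in $\A^{n+1}$ such that $v_{k-1}$ and $v_k$ agree outside the coordinate $i_k$.
The pair $(v_{k-1},v_k)$ is its $k$-th {\it edge}. Its two ends may coincide.
Let $y_k^-$ and $y_k$ be the $i_k$-th coordinates of $v_{k-1}$ and $v_k$, and put
\[
E_k=A_{i_k}(v_k)(y_k+y_k^-)+B_{i_k}(v_k).
\]
The polygon is a {\it cycle} of $X_Q$ if $Q(v_k)=E_k=0$ and $A_{i_k}(v_k)\ne0$ for all $k$.
\end{definition}

Since every letter occurs, the polygons of length $T$ form an affine space with coordinates $y_1,\dots,y_T$. On it we have the identity
\begin{equation}\label{eq-diff}
Q(v_k)-Q(v_{k-1})=(y_k-y_k^-)E_k.
\end{equation}
In a cycle, $v_k=\iota_{i_k}(v_{k-1})$.
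Near a cycle, the equations $Q(v_k)=E_k=0$ define the fixed point scheme of $f^{T/L}$ near $v_0$.
We call the cycle {\it simple} if this scheme is a reduced point. When $X_Q$ is smooth, $v_0$ is then a simple periodic point of $f$.

\begin{lemma}\label{lem-codim}
Let $X_Q$ be of Wehler type over a field $K$ of characteristic $0$.
Let $\Sigma$ be the set of initial vertices $v_0$ of the simple cycles defined over $K$, and let $Z$ be its Zariski closure.
Then $Z=X_Q$ or $\dim Z\le n-2$.
\end{lemma}
\begin{proof}
The map $f$ permutes $\Sigma$ and is an isomorphism in codimension one.
If $\dim Z=n-1$, then $f$ fixes the sum of the $(n-1)$-dimensional components of $Z$. This contradicts Lemma \ref{lem-class}.
\end{proof}

\section{Polygons on a union of two quadrics}\label{sec-quadrics}

In this section the base field is arbitrary.
Let $g=(g_i)_{i\in I}$ be a tuple of affine automorphisms of $\A^1$, acting on $\A^{n+1}$ coordinatewise. Put
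\[
M=1+\sum_{i<j}x_ix_j,\qquad M'=M\circ g.
\]
Both have degree one in each variable, so $MM'$ has degree two in each variable. Put
\[
F=\Big\{t\in\A^n \;\Big|\; \sum_a t_a=0,\ \ 1+\sum_{a<b}t_at_b=0\Big\}.
\]
The Jacobian of these two equations with respect to $(t_a,t_b)$ is $t_a-t_b$.
So forgetting $t_a$ and $t_b$ defines a double cover $F\to\A^{n-2}$ which is \'etale where $t_a\ne t_b$. Its covering involution is the transposition $(a\,b)$.

A {\it placement} omitting $i$ is a bijection $\beta:\{1,\dots,n\}\to I\setminus\{i\}$.
For $t\in F$ put
\[
\ell_\beta(t)=\{x\mid x_{\beta(a)}=t_a\text{ for all }a\},\qquad \ell'_\beta(t)=g^{-1}(\ell_\beta(t)).
\]
The equations $M=\partial_iM=0$ are exactly the equations of $F$ in the coordinates other than $x_i$.
Hence the $\ell_\beta(t)$ are the lines of direction $i$ on $\{M=0\}$, and the $\ell'_\beta(t)$ are those on $\{M'=0\}$.

Since $\partial_iM-\partial_jM=x_j-x_i$, the line $\ell_\beta(t)$ meets exactly one line of direction $j\ne i$ on $\{M=0\}$.
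They meet where $x_i=x_j$, and the second line is $\ell_{(i\,j)\beta}(t)$, with the {\it same} parameter $t$.
We call such an intersection point a {\it corner} of $t$.
Its coordinates are $t_1,\dots,t_n$ in some order, with one of them repeated.

A {\it turn} $\tau$ consists of three distinct letters $i,j,l$ and a placement $\beta$ omitting $i$.
Put $a=\beta^{-1}(j)$, $b=\beta^{-1}(l)$ and $\beta^+=(j\,l)(i\,j)\beta$.
Then $\beta^+$ omits $l$ and agrees with $\beta$ outside $\{a,b\}$.
We call $(a\,b)$ the transposition of $\tau$, and define
\[
\Gamma_\tau=\{(t,s)\in F\times F\mid s_c=g_{\beta(c)}(t_c)\text{ for all }c\ne a,b\}.
\]
A segment of direction $j$ joins $\ell_\beta(t)$ to $\ell'_{\beta^+}(s)$ if and only if $(t,s)\in\Gamma_\tau$.
The segment is then unique, since the first line determines its $l$-th coordinate and the second line its $i$-th coordinate.
The same statements hold for $\ell'_\beta(s)$ and $\ell_{\beta^+}(t)$.
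We call these two segments the {\it jumps} of $(t,s)$.

\begin{definition}\label{def-walk}
Take two copies of $F$, called the $M$-side and the $M'$-side. Their points are called {\it states}.
A {\it walk} is a finite sequence of states, alternating between the two sides, with a turn $\tau$ assigned to each step, such that the two states of the step form a point of $\Gamma_\tau$ when the state on the $M$-side is written first.
The corners of a state $s$ on the $M'$-side are the inverse images under $g$ of the corners defined above.

A walk is {\it good} if each state has pairwise distinct coordinates, and if no corner of a state and no end of a jump of a step lies on $\{M=M'=0\}$.
Each step of a good walk identifies the tangent spaces of $F$ at its two states. The composite identification is the {\it holonomy} of the walk.
A good closed walk is {\it nondegenerate} if $1$ is not an eigenvalue of its holonomy.
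\end{definition}

We now bring in the word $f$.
Choose a placement $\beta_0$ omitting $i_0$, and define $\beta_k=(i_{k-1}\,i_k)\beta_{k-1}$ for all $k$.
Then $\beta_k$ omits $i_k$, and the sequence $(\beta_k)$ has period $N:=(n+1)!\,L$.
Whenever $i_{k-1}\ne i_{k+1}$, the data $(i_{k-1},i_k,i_{k+1},\beta_{k-1})$ form a turn $\tau_k$.
An {\it $f$-walk} is a walk that uses only these turns, in any order.

\begin{lemma}\label{lem-sym}
The transpositions of the turns $\tau_k$ generate the symmetric group $S_n$.
\end{lemma}
\begin{proof}
Put $a_k=\beta_{k-1}^{-1}(i_k)$.
If $i_{k-1}=i_{k+1}$, then $a_{k+1}=a_k$. Otherwise $(a_k\,a_{k+1})$ is the transposition of $\tau_k$.
Every index $a$ occurs in the sequence $(a_k)$: take the least $k>0$ with $i_k=\beta_0(a)$, which exists because $f$ has full support.
So the transpositions are the edges of a connected graph on $\{1,\dots,n\}$.
\end{proof}

Let $\gamma$ be a closed $f$-walk with $r>0$ steps, starting at a state $p$ on the $M$-side.
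Each turn of $f$ recurs with period $N$. So we can choose integers
\[
1<k_1<\cdots<k_r<T,\qquad k_{e+1}-k_e\ge2,\qquad N\mid T,
\]
such that $\tau_{k_e}$ is the turn of the $e$-th step.
They determine a polygon of length $T$, as follows.
For $k\notin\{k_1,\dots,k_r\}$, let $t$ be the state reached after the steps $e$ with $k_e<k$.
The $k$-th edge lies on $\ell_{\beta_k}(t)$ or on $\ell'_{\beta_k}(t)$, according to the side of $t$. We call it a {\it slide}.
Two consecutive slides meet at a corner, and the $k_e$-th edge is the jump joining the two neighbouring lines.
We say that this polygon {\it realizes} $\gamma$.
Its vertex $v_0$ is the corner $\ell_{\beta_0}(p)\cap\ell_{\beta_1}(p)$.

Let $P$ be a polynomial of degree at most two in each variable, and let $\gamma$ be good.
We say that $P$ is {\it transverse} to $\gamma$ if the following holds for every state $t$ of $\gamma$ and every placement $\beta$.
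If $t$ is on the $M$-side, then the restriction of $P$ to $\ell_\beta(t)$ is not the product of the restriction of $M'$ with a polynomial of degree at most one.
If $t$ is on the $M'$-side, we ask the same with $\ell'_\beta(t)$ and $M$.
Polynomials of degree at most two on a line form a three-dimensional space. So transversality excludes finitely many proper linear subspaces of polynomials $P$.

\begin{proposition}\label{prop-lift}
Let $\OO$ be a complete discrete valuation ring with uniformizer $\pi$.
Suppose that $g$ and $P$ are defined over $\OO$, with $g$ invertible over $\OO$, and put $Q=MM'+\pi P$.
Let $\gamma$ be a good nondegenerate closed $f$-walk over the residue field, and suppose that the reduction of $P$ is transverse to $\gamma$.
Then every polygon realizing $\gamma$ is the reduction of a polygon over $\OO$ which is a simple cycle of $X_Q$ over the fraction field.
\end{proposition}
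\begin{proof}
Consider the $T$ equations
\begin{equation}\label{eq-system}
Q(v_0)=0,\qquad E_k=0\quad(k\ne k_1)
\end{equation}
in the $T$ coordinates of a polygon.
By \eqref{eq-diff}, applied in both directions from $v_0$, they imply $Q(v_k)=0$ for all $k$.
Since $\gamma$ is good, the two ends of a jump are distinct.
So near the given polygon they also imply $E_{k_1}=0$.

Work modulo $\pi$, in the local ring of the given polygon.
At each vertex exactly one of $M,M'$ vanishes, and the other is a unit.
For an edge of direction $i$ we have
\[
E_k=M(v_{k-1})\,\partial_iM'(v_k)+M'(v_k)\,\partial_iM(v_k).
\]
Hence \eqref{eq-system} generates the same ideal as the following equations: $M=0$ at the vertices on the first quadric, $\partial_{i_k}M=0$ along the slides on that quadric, and the corresponding equations for $M'$.
In particular, the given polygon is a solution.

A first order deformation of this solution gives, for each slide, a tangent vector to $F$ at its state.
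At a corner the relation $x_i=x_j$ persists, so consecutive slides give the same vector.
Across a jump, the two vectors form a tangent vector to $\Gamma_\tau$.
Since $\gamma$ is nondegenerate, all these vectors vanish.
Every coordinate of every vertex is a coordinate of one of the neighbouring lines, so the deformation is zero.
Thus the Jacobian of \eqref{eq-system} is a unit. By Hensel's lemma the polygon lifts to a solution over $\OO$, which is a reduced point of the solution scheme over the fraction field.

It remains to check that $A_{i_k}(v_k)\ne0$ for the lift.
For a jump, the reduction of $Q$ on the line of the edge is a nonzero polynomial with two distinct roots, so this is clear.
Consider a slide, say on the $M$-side, and suppose that $A_{i_k}(v_k)=0$.
Then $E_k=0$ and $Q(v_k)=0$ give $B_{i_k}(v_k)=C_{i_k}(v_k)=0$. So $Q$ vanishes on the line $\ell$ of direction $i_k$ through $v_k$.
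Now $M|_\ell=\pi U$ for a polynomial $U$ over $\OO$ of degree at most one.
Therefore $P|_\ell=-U\cdot M'|_\ell$, which contradicts transversality.
\end{proof}

\section{Construction of nondegenerate closed walks}\label{sec-walks}

In characteristic $0$, the variety $F$ is the quadric $\{\sum t_a=0,\ \sum t_a^2=2\}$. It is smooth and irreducible of dimension $n-2$, because $n\ge3$.
Fix a turn $\tau=\tau_{k_0}$ of $f$ with $k_0\ge2$, and let $i,j,l$ and $\beta$ be its letters and its placement.
By the choice of $\beta_0$, we may assume that its transposition exchanges $n-1$ and $n$.

\begin{proposition}\label{prop-walks}
There are a field $\Bbbk\supset\C$, a tuple $g$ over $\Bbbk$ and a state $t$ on the $M$-side with the following properties.
\begin{itemize}
\item[(1)] Every walk starting at $t$ is defined over $\Bbbk$ and is good.
\item[(2)] There is a nondegenerate closed $f$-walk at $t$ with at most $2+4\cdot n!$ steps.
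\item[(3)] The states on the $M$-side that are reached from $t$ by $f$-walks are Zariski dense in $F_\Bbbk$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose $t\in F(\C)$ with pairwise distinct coordinates.
Let $R$ be the completed local ring of $F\times\A^3$ at $(t,0)$, and let $\Bbbk$ be its fraction field.
Let $s\in F(R)$ and $z_i,z_j,z_l\in R$ be the tautological coordinates.
Then $s$ is a generic point of $F$ over $\C$, and it reduces to $t$.
For $m\in\{i,j,l\}$ put $g_m(x)=x+z_m$.
For $1\le c\le n-2$ let $g_{\beta(c)}$ be the affine map with
\begin{equation}\label{eq-g}
g_{\beta(c)}(t_c)=s_c,\qquad g_{\beta(c)}(t_{c+1})=s_{c+1}.
\end{equation}
Its slope is $\lambda_c=(s_c-s_{c+1})/(t_c-t_{c+1})$.
The tuple $g$ is defined over $R$ and reduces to the identity.

(1) Suppose that a state in $F(R)$ reduces to a permutation of $t$.
For any turn, the two possible next states are given by a quadratic equation whose roots are distinct modulo the maximal ideal.
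Hence they lie in $F(R)$ and again reduce to permutations of $t$.
By induction this holds for all states of a walk starting at $t$. In particular their coordinates are pairwise distinct.

Let $v$ be a corner of such a state or an end of a jump.
In both cases the reduction $\bar v$ is a corner of $t$, since it lies on some line $\ell_{\beta'}(t)$ and its remaining coordinate is one of the $t_a$.
Let $e,e'$ be the two positions of its repeated coordinate, and choose $m\in\{i,j,l\}\setminus\{e,e'\}$.
Then $\partial_mM(\bar v)=\bar v_e-\bar v_m\ne0$.
Specialize $R$ to $\C[[z_m]]$ by setting $s=t$ and the other two variables $z$ equal to zero.
The element $M'(v)-M(v)$ becomes $z_m\partial_mM(v)$, which is nonzero.
So $M(v)$ and $M'(v)$ do not both vanish. This proves (1).

Before going on, we note a consequence of Lemma \ref{lem-sym}.
Starting at a state $p$ reached from $t$, we can take one step along a turn with transposition $(a\,b)$, and return along the same turn to $(a\,b)p$.
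The holonomy of these two steps is the linear map $(a\,b)$, since tangent vectors are determined by their other coordinates.
Hence, on either side and for every $\sigma\in S_n$,
\begin{equation}\label{eq-perm}
\text{an $f$-walk of at most $2\cdot n!$ steps joins $p$ to $\sigma p$, with holonomy $\sigma$.}
\end{equation}

(2) Let $\rho$ be the cyclic permutation with $(\rho t)_c=t_{c+1}$.
By \eqref{eq-g}, both $(t,s)$ and $(\rho t,\rho s)$ lie on $\Gamma_\tau$.
Using \eqref{eq-perm} twice, we get a closed $f$-walk
\[
t\longrightarrow s\rightsquigarrow\rho s\longrightarrow\rho t\rightsquigarrow t.
\]
Let $u\in T_tF$ be fixed by its holonomy, and let $u'\in T_sF$ be the image of $u$ under the first step. Then
\[
u'_c=\lambda_cu_c,\qquad u'_{c+1}=\lambda_cu_{c+1}\qquad(1\le c\le n-2).
\]
Consider the rational functions
\[
\kappa_c(x)=\frac{x_{c-1}-x_c}{x_c-x_{c+1}}\quad(2\le c\le n-2),\qquad
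\kappa(x)=\frac{(x_1-x_n)(x_1-x_2)}{(x_{n-1}-x_n)(x_{n-2}-x_{n-1})}.
\]
They are nonconstant on $\A^n$, and they are invariant under applying one affine map to all coordinates.
Such a map carries a general point of $\A^n$ into $F$. So they are nonconstant on $F$, and each takes different values at $s$ and at $t$.

The inequality $\kappa_c(s)\ne\kappa_c(t)$ says that $\lambda_{c-1}\ne\lambda_c$.
Hence $u_c=u'_c=0$ for $2\le c\le n-2$.
Tangency to $F$ now gives
\begin{align*}
(t_1-t_n)u_1+(t_{n-1}-t_n)u_{n-1}&=0,\\
(s_1-s_n)\lambda_1u_1+(s_{n-1}-s_n)\lambda_{n-2}u_{n-1}&=0.
\end{align*}
The determinant of this system is nonzero because $\kappa(s)\ne\kappa(t)$.
So $u_1=u_{n-1}=0$, and $u=0$. This proves (2).

(3) For $\theta\in T_tF(\C)$ and $1\le c\le n-2$, let $\xi_c$ be the affine function with $\xi_c(t_c)=\theta_c$ and $\xi_c(t_{c+1})=\theta_{c+1}$.
The expression $\theta_n-\xi_c(t_n)$ defines a nonzero linear form on $\C^n$ which kills $(1,\dots,1)$ and $t$.
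These two vectors span a complement of $T_tF$.
So we can choose $\theta\in T_tF$ with
\begin{equation}\label{eq-theta}
\theta_n\ne\xi_c(t_n)\qquad(1\le c\le n-2).
\end{equation}
Specialize $R$ to $\C[[\epsilon]]$ in such a way that $z=0$ and $s=t+\epsilon\theta+O(\epsilon^2)$.
Then $g_{\beta(c)}(x)=x+\epsilon\xi_c(x)+O(\epsilon^2)$.

Let $p\in F(R)$ be a state on the $M$-side which is reached from $t$ and reduces to $t$.
For $\sigma=(c\,n)$, define $\Phi_c(p)$ by the $f$-walk
\[
p\longrightarrow p'\rightsquigarrow\sigma p'\longrightarrow p''\rightsquigarrow\sigma p''=\Phi_c(p).
\]
Here both straight arrows use $\tau$, and we choose $p'$ reducing to $t$ and $p''$ reducing to $\sigma t$.
Suppose that $p$ specializes to $t+\epsilon u+O(\epsilon^2)$.
A tangent vector at $t$ is determined by its first $n-2$ coordinates, so $p'$ specializes to $t+\epsilon(u+\theta)+O(\epsilon^2)$.
The equations of $\Gamma_\tau$ at $(p'',\sigma p')$ then show that $\Phi_c(p)$ specializes to $t+\epsilon(u+w^c)+O(\epsilon^2)$, where $w^c\in T_tF$ is determined by
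\[
w^c_d=0\quad(d\le n-2,\ d\ne c),\qquad w^c_n=\theta_n-\xi_c(t_n).
\]
By \eqref{eq-theta} we have $w^c\ne0$, and therefore $w^c_c\ne0$.

For $m\in\Z_{\ge0}^{n-2}$ put $p(m)=\Phi_1^{m_1}\cdots\Phi_{n-2}^{m_{n-2}}(t)$.
For $c\le n-2$, the element $p(m)_c-t_c$ specializes to $\epsilon m_cw^c_c+O(\epsilon^2)$.
Given $D\ge0$, consider the square matrix over $R$
\[
\Big(\prod_{c=1}^{n-2}(p(m)_c-t_c)^{\alpha_c}\Big)_{m,\alpha\in\{0,\dots,D\}^{n-2}}.
\]
Specialize it, divide the column $\alpha$ by $\epsilon^{|\alpha|}$, and set $\epsilon=0$.
The result is a tensor product of invertible Vandermonde matrices.
So the original matrix is invertible over $\Bbbk$, for every $D$.
Hence the first $n-2$ coordinates of the $p(m)$ form a Zariski dense subset of $\A^{n-2}_\Bbbk$.
As $F$ is irreducible of dimension $n-2$, this proves (3).
\end{proof}

\section{Proof of Theorems \ref{main-dense} and \ref{main-simple}}

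\begin{theorem}\label{thm-full}
Let $X$ be very general of dimension $n\ge3$, and let $f$ be cyclically reduced of full support.
Then the initial vertices of the simple cycles are Zariski dense in $X$.
\end{theorem}
\begin{proof}
A simple cycle is algebraic over the field generated by the coefficients of $Q$.
So it suffices to prove the statement for one $Q$ with algebraically independent coefficients, over any field of characteristic $0$.

Take $\Bbbk$, $g$ and $t$ from Proposition \ref{prop-walks}.
Let $P$ have independent indeterminates as coefficients, and let $\Bbbk'$ be the field they generate over $\Bbbk$.
Then $P$ is transverse to every good walk over $\Bbbk$. Put
\[
\OO=\Bbbk'[[\pi]],\qquad K=\Bbbk'((\pi)),\qquad Q=MM'+\pi P.
\]
The coefficients of $Q$ are algebraically independent over $\Q$.
Let $\Sigma$ and $Z$ be as in Lemma \ref{lem-codim}, and suppose that $Z\ne X_Q$.
Then $\dim Z\le n-2$.
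Let $\delta\ge0$ be the sum of the $H$-degrees of the $(n-2)$-dimensional components of $Z$.

Put $T_0=k_0+\delta N$, and let $Z'\subset((\PP^1)^{n+1})^{T_0+1}$ be the closure of the set of segments $(v_0,\dots,v_{T_0})$ of the simple cycles over $K$.
The map $v_0\mapsto(v_0,\dots,v_{T_0})$ is regular near every point of $\Sigma$.
So the first projection $\operatorname{pr}$ maps the components of $Z'$ birationally onto those of $Z$, one to one.
Let $Z'_0$ be the special fibre of the closure of $Z'$ over $\OO$.
It has dimension at most $n-2$.
Intersection numbers are constant in flat families, so
\begin{equation}\label{eq-degree}
\sum_Y e_Y\,(\operatorname{pr}^*H)^{n-2}\cdot Y=\delta,
\end{equation}
where $Y$ runs over the $(n-2)$-dimensional components of $Z'_0$ and the multiplicities $e_Y$ are positive integers.
Each term is nonnegative, and it is at least $1$ if $\dim\operatorname{pr}(Y)=n-2$.
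We shall find $\delta+1$ such components.

Let $p$ be a state on the $M$-side reached from $t$ by an $f$-walk.
Form a closed $f$-walk at $p$ as follows.
Take one step along $\tau$ and step back. Walk to $t$, follow the closed walk of Proposition \ref{prop-walks}(2), and return to $p$ by the same route.
This walk is good. Its holonomy is conjugate to that of the closed walk at $t$, so it is nondegenerate.

For each $q\in\{0,\dots,\delta\}$, realize this walk by a polygon whose first jump is the edge $k_1=k_0+qN$.
By Proposition \ref{prop-lift}, its segment $(v_0,\dots,v_{T_0})$ lies on $Z'_0$.
Let $\Sigma_q$ be the set of these segments, as $p$ varies.
The map $p\mapsto v_0$ embeds $F$ in $\A^{n+1}$.
So by Proposition \ref{prop-walks}(3), the closure of $\Sigma_q$ has an irreducible component $Y_q$ with $\dim\operatorname{pr}(Y_q)=n-2$.
It must be a component of $Z'_0$.

At every point of $\Sigma_q$ we have
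\[
M(v_k)=0\quad(0\le k<k_0+qN),\qquad M(v_{k_0+qN})\ne0.
\]
Since $\Sigma_q\cap Y_q$ is dense in $Y_q$, the components $Y_0,\dots,Y_\delta$ are distinct.
This contradicts \eqref{eq-degree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-dense}]
We may assume that $f$ is cyclically reduced, with support $J$.
If $|J|\le3$, apply Lemma \ref{lem-small}.
Otherwise consider the projection $X\to(\PP^1)^{I\setminus J}$, whose fibres are preserved by $f$.
The fibre over any point of $\Q^{I\setminus J}$ is a very general manifold of Wehler type in $(\PP^1)^J$, on which $f$ has full support.
These fibres are Zariski dense in $X$.
By Theorem \ref{thm-full}, each contains a dense set of initial vertices of cycles, and these are periodic points of $f$ on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-simple}]
All four conditions are invariant under conjugation in $\Bir(X)$, so we may assume that $f$ is cyclically reduced.
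Lemma \ref{lem-class} shows that (1) implies (2).
The polar divisor of an invariant rational function is invariant, so (2) implies (3).
If a letter $i$ is missing from $f$, then $x_i$ is invariant, so (3) implies (1).

Theorem \ref{thm-full} shows that (1) implies (4).
Finally, let $\varphi$ be a nonconstant invariant rational function.
If $f^m$ fixes a point $x$ at which $\varphi$ is regular, then $d_x\varphi\circ d_xf^m=d_x\varphi$.
So there is no simple periodic point in the dense open set where $\varphi$ is regular and $d\varphi\ne0$.
Hence (4) implies (3).
\end{proof}

\section{Threefolds over $\Q$ and proof of Theorem \ref{main-arith}}

Let $n=3$. In this dimension one closed walk is enough.

\begin{lemma}\label{lem-three}
In the situation of Lemma \ref{lem-codim} with $n=3$, if $\Sigma$ is infinite, then $Z=X_Q$.
\end{lemma}
\begin{proof}
Otherwise $Z$ has dimension one, and $f$ permutes its one-dimensional components.
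Let $C$ be one of them, and let $r$ be its period.
Then $f^r$ induces an automorphism of the normalization of $C$ with infinitely many periodic points. Such an automorphism has finite order, say $e$.
For all but finitely many $x\in C\cap\Sigma$, the equality $f^m(x)=x$ forces $re\mid m$.
But then $f^m$ is the identity on $C$, so $x$ is not simple. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-arith}]
Call the sequence of turns of a walk its {\it type}.
There are finitely many turns, and the closed walks of Proposition \ref{prop-walks}(2) have bounded length.
So only finitely many types arise as $f$ runs over all cyclically reduced words of full support.

Fix one of these types. A closed walk of this type with $r$ steps is a solution of $r$ equations on the smooth $r$-dimensional variety $F^r$.
For a good walk, nondegeneracy means that the Jacobian of these equations is invertible.
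So the good nondegenerate closed walks of this type form a scheme over $\Q$ which is \'etale over the space of tuples $g$.
It is nonempty by Proposition \ref{prop-walks}, and hence its image is a dense open set.

We may therefore choose one $g$ over $\Q$ which admits a good nondegenerate closed walk over $\overline{\Q}$ of each of these types.
Choose $P$ with integer coefficients transverse to all of these finitely many walks.
The invertibility of $g$, goodness, nondegeneracy and transversality are expressed by the nonvanishing of finitely many algebraic numbers.
So for every large prime $p$, they persist under reduction to $\overline{\mathbb{F}}_p$.
Choose an integral polynomial $Q_1\equiv MM'+pP\pmod{p^2}$.

Let $Q\equiv Q_1\pmod{p^2}$ define a threefold of Wehler type, and let $f\in\Bir(X_Q)$.
By Lemma \ref{lem-small}, we may assume that $f$ is cyclically reduced of full support.
One of the chosen walks is an $f$-walk.
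It is realized by polygons whose first jump $k_1$ is arbitrarily large.
Proposition \ref{prop-lift}, applied over the Witt vectors of $\overline{\mathbb{F}}_p$, lifts each of them to a simple cycle of $X_Q$.
The initial vertex of the lift determines $k_1$, as the least $k\ge0$ with $M(v_k)\not\equiv0\pmod p$.
So $\Sigma$ is infinite, and it is Zariski dense by Lemma \ref{lem-three}.
Simple cycles are defined over $\overline{\Q}$, so density also holds over $\C$.
\end{proof}

Our argument depends on the degeneration of Section \ref{sec-quadrics}. It does not cover every member of the Wehler family, nor other Calabi--Yau manifolds. We leave open the following.

\begin{question}
Let $X$ be a simply connected Calabi--Yau manifold and let $f\in\Bir(X)$. Is $\Per(f)$ Zariski dense?
\end{question}

\end{document}
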